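\documentclass{amsart}
\usepackage{amssymb}

\title{Prescribing the character spectrum of a singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spch}{Sp_\chi}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\id}{id}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newtheorem{theorem}{Theorem}
{\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{notation}{Notation}
}

\begin{document}

\begin{abstract}
Starting from a supercompact cardinal, we prescribe the set of characters of uniform
ultrafilters on a singular strong limit cardinal $\kappa$ of any given cofinality. Its
regular members can form any set which has a maximum and contains the successors of its
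singular limit points. In particular it need not be convex, and
$\mathfrak u(\kappa)=2^\kappa$ can be any regular cardinal above $\kappa$. It can also
consist of all cardinals up to $2^\kappa$ whose cofinality exceeds $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

The character of an ultrafilter is the number of sets needed to generate it. On $\omega$
the least character is the cardinal invariant $\mathfrak u$. The set of all characters has
also been studied, and there are methods both for putting cardinals into it and for keeping
them out \cite{Shelah}. The same questions can be asked at a singular strong limit
cardinal, where they have content only if the Singular Cardinals Hypothesis fails.

\begin{definition}
Let $U$ be a uniform ultrafilter on an infinite cardinal $\kappa$.
\begin{itemize}
\item A \emph{base} for $U$ is a family $\mathcal B\subseteq U$ such that each $X\in U$ has
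some $B\in\mathcal B$ with $B\subseteq^*X$. The \emph{character} $\Ch(U)$ is the least size
of a base.
\item The \emph{character spectrum} $\Spch(\kappa)$ is the set of all such characters, and
$\mathfrak u(\kappa)$ is its least element.
\end{itemize}
\end{definition}

Always $\kappa<\Ch(U)\le2^\kappa$, and $2^\kappa\in\Spch(\kappa)$ by Posp\'\i\v sil's
construction from an independent family. For $\kappa$ singular and strong limit, the
following are known to be consistent.
\begin{itemize}
\item (Garti and Shelah \cite{GS}) $\mathfrak u(\kappa)=\kappa^+$ with $2^\kappa$
arbitrarily large.
\item (Garti, Magidor and Shelah \cite{GMS}) $\cf(\kappa)=\omega$ and $\Spch(\kappa)$
includes a prescribed set of regular cardinals. That paper ends by asking whether the
spectrum can fail to be convex.
\item (Cummings and Morgan \cite{CM}) $\cf(\kappa)>\omega$, $2^\kappa$ is the least weakly
inaccessible cardinal above $\kappa$, and every regular cardinal in between is a character.
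The proof collapses measurable cardinals above $\kappa$.
\item (Garti, Gitik and Shelah \cite{GGS}; Benhamou and Jirattikansakul \cite{BJ})
$\mathfrak u(\kappa)<2^\kappa$ for $\kappa=\aleph_\omega$ and for
$\kappa=\aleph_{\omega_1}$ respectively. Question 3.2 of \cite{GGS} asks whether
$\mathfrak u(\kappa)=2^\kappa$ is possible with $2^\kappa$ large.
\item (Gitik \cite{Gitik}) Some character below $2^\kappa$ is singular.
\item (Wu \cite{Wu}) $\mathfrak u(\aleph_\omega)=2^{\aleph_\omega}=\aleph_{\omega+2}$. The
model is due to Gitik, who had proved the same for strongly uniform ultrafilters. This is
the only result we know that removes a cardinal in $(\kappa,2^\kappa)$ from the spectrum.
\end{itemize}

In this paper we strengthen the main theorem of \cite{CM} by specifying which cardinals are
not characters as well as which are. Let $\kappa$ be supercompact and let $\rho<\kappa$ be
regular. Call a set $S$ of cardinals of cofinality greater than $\kappa$ \emph{admissible}
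if it has a largest element, its least and largest elements are regular, and
$\delta^+\in S$ for every singular limit point $\delta$ of $S$. We make $\kappa$ a strong
limit of cofinality $\rho$ and obtain any one of the following (see Theorems
\ref{thm1}--\ref{thm3} in Section \ref{main}).
\begin{itemize}
\item $\Spch(\kappa)=S$, for any admissible $S$ of size less than $\kappa$.
\item The regular members of $\Spch(\kappa)$ form any given admissible set of regular
cardinals, of any size.
\item $2^\kappa$ is any given regular cardinal above $\kappa$, and $\Spch(\kappa)$ is the
set of all cardinals up to $2^\kappa$ of cofinality greater than $\kappa$.
\end{itemize}
The sets $\{\kappa^+,\kappa^{+3}\}$ and $\{\lambda\}$ answer the two questions above. No
large cardinals above $\kappa$ are used, but our hypothesis on $\kappa$ is stronger than
that of \cite{CM}, and we do not claim it is optimal.

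We use Radin forcing with normal measures. Two points need new arguments.
\begin{itemize}
\item As in \cite{GS}, small characters come from sums of highly complete ultrafilters on
cardinals below $\kappa$. The Cohen subsets that make $2^\kappa$ large rule these out just
above each point of the generic club. So we build normal measures whose ultrapowers
contain, higher up, a copy of an inner model with a continuum function of our choice. The
characters turn out to be the values of that function.
\item To omit a cardinal we must handle every uniform ultrafilter, whether or not it is a
sum. We first show that an ultrafilter of small character has finest partitions in the sense
of Silver. We then analyse it by a transfinite descent through the generic club.
\end{itemize}

The paper is organised as follows.
\begin{itemize}
\item Section \ref{sums} collects ZFC facts about ultrafilters.
\item Section \ref{radin} reviews Radin forcing.
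\item Section \ref{measures} constructs the measures and the model.
\item Section \ref{cover} proves covering and splitting lemmas in that model.
\item Section \ref{analysis} uses them to include and omit characters.
\item Section \ref{main} contains the main theorems.
\end{itemize}

\begin{notation}
\leavevmode
\begin{itemize}
\item The relation $\subseteq^*$ may be read throughout either as $\subseteq$ or as
inclusion modulo sets of size less than $\kappa$. The first reading gives the same character
as inclusion modulo bounded sets, and the second is that of \cite{GMS}. Our proofs work for
both. We allow ultrafilters on any set of size $\kappa$.
\item A set $X$ \emph{splits} $b$ if $|b\cap X|=|b\setminus X|=|b|$. No set splits every
member of a base.
\item The \emph{sum} of ultrafilters $U_\xi$ along an ultrafilter $E$ consists of the sets
whose $\xi^{\rm th}$ section is in $U_\xi$ for $E$-most $\xi$.
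\item ``For large $\alpha$'' means for all but boundedly many $\alpha$.
\end{itemize}
\end{notation}

\section{Sums and finest partitions}\label{sums}

\begin{lemma}\label{sumlemma}
Let $\tau=\cf(\delta)<\kappa<\delta$. Let $U_\xi$ for $\xi<\tau$ be uniform ultrafilters on
$\kappa$ such that each $\gamma<\delta$ is less than $\Ch(U_\xi)$ for large $\xi$. Let $U$
be their sum along a uniform ultrafilter on $\tau$. Then $\Ch(U)>\delta$. If
$\tau<\cf(\kappa)$ and $\Ch(U_\xi)\le\delta$ for all $\xi$, then $\Ch(U)\le\delta^\tau$.
\end{lemma}

\begin{proof}
Let $X_\beta\in U$ for $\beta<\delta$. Choose ordinals $\gamma_\xi<\min(\delta,\Ch(U_\xi))$
tending to $\delta$. Choose $B_\xi\in U_\xi$ such that, for $\beta<\gamma_\xi$, if the
$\xi^{\rm th}$ section of $X_\beta$ is in $U_\xi$ then it is not almost contained in $B_\xi$.
Then $\bigcup_\xi\{\xi\}\times B_\xi$ is in $U$ and almost contains no $X_\beta$. For the
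upper bound, use the members of $U$ whose non-empty sections come from fixed bases of the
$U_\xi$.
\end{proof}

Let $\beta$ be inaccessible and let $U$ be an ultrafilter on $\kappa$. A map
$\pi:\kappa\to\tau$ with $\tau<\beta$ is a \emph{finest partition of $U$ below $\beta$} if
every $g:\kappa\to2^\beta$ agrees with a function of $\pi$ on a member of $U$. In that case:
\begin{itemize}
\item[$(*)$] Given at most $\beta$ many $X_\xi\in U$, there are $B\in U$ and
$Z_\xi\in\pi_*U$ such that $B\cap\pi^{-1}[Z_\xi]\subseteq X_\xi$ for all $\xi$.
\end{itemize}
To see this take $g(x)=\{\xi:x\in X_\xi\}$. The next lemma is due to Silver \cite{Silver}.

\begin{lemma}\label{silver}
If every $g:\kappa\to2^\beta$ maps some member of $U$ onto a set of size less than $\beta$,
then $U$ has a finest partition below $\beta$.
\end{lemma}

\begin{proof}
Suppose not. The join of at most $\beta$ functions into $2^\beta$ takes fewer than $\beta$
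values on some member of $U$. So we can choose $g_\xi:\kappa\to2^\beta$ for $\xi<\beta$ such
that $g_\xi$ is not a function of $\langle g_\eta:\eta<\xi\rangle$ on any member of $U$. The
join of all the $g_\xi$ takes $\tau<\beta$ values on some $B\in U$. The partial joins induce
$\beta$ distinct partitions of this set of values, although $2^\tau<\beta$.
\end{proof}

\begin{lemma}\label{coflemma}
If $U$ is uniform on $\kappa$ and has a finest partition $\pi$ below $\beta<\kappa$, then
$\cf(\Ch(U))>\beta$.
\end{lemma}

\begin{proof}
Otherwise some base is a union of families $\mathcal B_\xi$ for $\xi<\beta$, each of size
less than $\Ch(U)$. As $|\pi_*U|<\beta$, there is $X_\xi\in U$ which almost contains no
$B'\cap\pi^{-1}[Z]$ with $B'\in\mathcal B_\xi$ and $Z\in\pi_*U$. The set $B$ given by $(*)$
almost contains no member of the base.
\end{proof}

\section{Some background on Radin forcing}\label{radin}

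A \emph{coherent sequence} $\mathcal U$ assigns to each $\alpha\le\kappa$ a sequence
$\mathcal U(\alpha)$, of length $o(\alpha)$, of normal measures on $\alpha$. We require that
$\mathcal U\restriction\alpha$ represents $\mathcal U(\alpha)\restriction\iota$ in the
ultrapower by $\mathcal U(\alpha)_\iota$, for every $\iota<o(\alpha)$.

Conditions in Mitchell's version $\mathbb R$ of Radin forcing have the form
\[
\langle(\alpha_1,A_1),\dots,(\alpha_n,A_n),(\kappa,A)\rangle,
\]
where the ordinals are increasing and inaccessible, and each set has measure one for all the
measures on the corresponding ordinal. A condition is extended by shrinking these sets and
inserting points from them. Nothing can be inserted immediately below a point of order $0$.
Let $\mathbb R_\alpha$ be the analogous forcing with top point $\alpha$, and let
$\mathbb R^{>\beta}$ be the part of $\mathbb R$ above $\beta$.

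A generic filter $G$ determines a club $C\subseteq\kappa$ and generic filters $G_\alpha$ on
$\mathbb R_\alpha$ for $\alpha\in C$. We write $\alpha^*$ for the next point of $C$ after
$\alpha$. The following facts are standard \cite{Mitchell}, \cite[Section 5]{Handbook}.

\begin{fact}\label{radinfacts}
\leavevmode
\begin{enumerate}
\item Conditions with the same ordinals are compatible. So $\mathbb R_\alpha$ is a union of
$\alpha$ linked sets, and it has size at most $2^\alpha$. The forcing $\mathbb R$ is
$\kappa^+$-cc and preserves cardinals.
\item Any statement can be decided by shrinking the measure one sets.
\item If $o(\beta)=0$, the conditions in which $\alpha<\beta$ are adjacent form an open set
isomorphic to $\mathbb R_\alpha\times\mathbb R^{>\beta}$.
\item Bounded subsets of $\alpha^*$ in $V[G]$ lie in $V[G_\alpha]$, and no bounded subsets
of $\min(C)$ are added. If $\alpha$ is a successor point of $C$, then $V[G_\alpha]$ is an
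extension by a forcing of size less than $\alpha$. So successor points remain inaccessible
and $\kappa$ remains a strong limit.
\item A set lying in every measure of $\mathcal U(\kappa)$ contains a tail of $C$. A set
lying in one of them meets $C$ unboundedly. The limit points of $C$ are its points of
positive order. If $o(\kappa)<\kappa$ then $|C|<\kappa$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{support}
Let $z\in V[G]$ be a function on $C$ with $z(\alpha)\subseteq(V_{\alpha^*})^V$ and
$|z(\alpha)|\le\alpha$. Then there is $f:\kappa\to V_\kappa$ in $V$ such that
$|f(\alpha)|\le\alpha$ and $z(\alpha)\subseteq f(\alpha)$ for large $\alpha\in C$.
\end{lemma}

\begin{proof}
By (1) and (4), $z(\alpha)$ is contained in an element of $(V_{\alpha^*})^V$ of size at most
$\alpha$. So it suffices to take a name with $\dot z(\alpha)$ forced to be an element of
$(V_{\alpha^*})^V$, and to arrange $z(\alpha)\in f(\alpha)$.

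Let $\alpha<\beta$ be inaccessible with $o(\beta)=0$. By (2), (3) and $\kappa$-completeness
there is a condition $(\kappa,A_{\alpha,\beta})$ in $\mathbb R^{>\beta}$ which decides, for
all $s\in\mathbb R_\alpha$ and $v\in V_\beta$, whether $s$ forces $\dot z(\alpha)=v$. Let
$f(\alpha,\beta)$ be the set of $v$ for which the decision is positive for some $s$.
Distinct values require incompatible conditions $s$, so $|f(\alpha,\beta)|\le\alpha$ and
$f(\alpha,\beta)\in V_\beta$. By normality $f(\alpha,\beta)$ has a constant value
$f(\alpha)$ for $\beta$ in some $A_\alpha\in\mathcal U(\kappa)_0$.

Let $A$ be the diagonal intersection of the sets $A_{\alpha,\beta}$ and
$A_\alpha\cup\{\beta:o(\beta)>0\}$. Some condition in $G$ has its top set contained in $A$.
For $\alpha\in C$ above its ordinals $\alpha_1,\dots,\alpha_n$ we have
$z(\alpha)\in f(\alpha,\alpha^*)=f(\alpha)$.
\end{proof}

\section{The measures}\label{measures}

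From now on $\kappa$ is supercompact in $V$, indestructibly under $\kappa$-directed closed
forcing, and GCH holds at and above $\kappa$. Laver's preparation \cite{Laver} arranges this
from a supercompact cardinal and GCH, preserving all cardinals from $\kappa$ on and any given
initial segment of the universe below $\kappa$. Fix regular cardinals
$\rho<\kappa<\lambda$.

\subsection{Grounds}
Let $F$ be a non-decreasing function on the regular cardinals in $[\kappa,\lambda)$, with
regular values and $\nu<F(\nu)\le\lambda$. Put $\theta_0=F(\kappa)$. Let $V_0$ be the
extension of $V$ by the Easton product of the posets $\Add(\nu,F(\nu))$.

Let $\mathbb C$ be the poset of partial functions from $\lambda\times\kappa$ to $V_\kappa$
of size less than $\kappa$. Let $V_1=V_0[\mathbf c]$, where $\mathbf c$ is the generic
function, with columns $\mathbf c_\gamma:\kappa\to V_\kappa$.

The model $V_0$ is called a \emph{ground}. If $F(\nu)=\lambda$ for all $\nu>\kappa$, we also
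count as grounds the models
\[
V^\theta=V_0[\langle\mathbf c_\gamma:0<\gamma<\theta\rangle]
\qquad(\theta_0\le\theta<\lambda,\ \cf(\theta)>\kappa).
\]
In $V^\theta$ we have $2^\kappa=\theta$, and $2^\nu=\lambda$ for $\kappa<\nu<\lambda$. Every
ground $K$ is an Easton extension of $V$, and $V_1$ is an extension of $K$ by a copy of
$\mathbb C$ which includes the column $\mathbf c_0$. In both $K$ and $V_1$, $\kappa$ is
supercompact and $\lambda^{<\lambda}=\lambda$.

\begin{lemma}\label{cohen}
\leavevmode
\begin{enumerate}
\item In a ground, let $\nu\in[\kappa,\lambda)$ be regular or a singular strong limit. Then
any family of fewer than $2^\nu$ sets of size $\nu$ is split by one set.
\item In $V_1$, given fewer than $\lambda$ subsets of $\lambda$ of size $\kappa$, there is
$h:\lambda\to\kappa$ which is zero off a bounded set and maps each of them onto $\kappa$.
\end{enumerate}
\end{lemma}

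\begin{proof}
If $\nu$ is a singular strong limit then $2^\nu=\nu^+$, and the splitting set is built by a
recursion of length $\nu$. Let $\nu$ be regular. We may take the family to consist of $\chi$
subsets of $\chi$, where $\nu\le\chi<2^\nu$. The part of the Easton product up to $\nu$ is
$\nu^+$-cc after forcing with the rest. So the family lies in a subextension which omits
$\chi$ many columns of $\Add(\nu,2^\nu)$. These columns give a function from $\chi$ to $2$
which is generic for conditions of size less than $\nu$, and it splits every subset of
$\chi$ of size $\nu$ in the subextension. The proof of (2) is the same.
\end{proof}

\subsection{One measure}

\begin{lemma}\label{thin}
Let $K$ be a ground and $x\in H(\lambda^+)^{V_1}$. In $V_1$ there is an elementary embedding
$i:K\to P$ with critical point $\kappa$, where $P$ is transitive, such that:
\begin{enumerate}
\item $P$ is closed under $\kappa$-sequences in $V_1$.
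\item For $A\in K$, $i(A)$ is the union of the sets $i(y)$ with
$y\in([A]^{\le\kappa})^K$.
\item $i(V_\kappa)$ is the union of an increasing sequence $\langle Z_t:t<\theta_0\rangle$
of its own elements, each of which has size $\lambda$ in $i(V_\kappa)$.
\item $H(\lambda)^{V_1}\cup\{\lambda,x\}\subseteq i(V_\kappa)$, and $i(V_\kappa)$ satisfies
$2^\gamma=\lambda$ for $\kappa\le\gamma<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_1$ witness that $\kappa$ is $\lambda$-supercompact in $V_1$, so that $j_1(V_\kappa)$
is closed under $\lambda$-sequences. Build an increasing sequence of sets
$Z'_t\subseteq j_1(V_\kappa)$ of size $\lambda$, for $t<\theta_0$. The set $Z'_0$ includes
$H(\lambda)^{V_1}$ and the transitive closure of $\{\lambda,x\}$. The set $Z'_{t+1}$ contains
$Z'_t$, a bijection of $\lambda$ with $Z'_t$, all sequences from $Z'_t$ of length at most
$\kappa$, and all $j_1(\varphi)(a)$ with $a\in Z'_t$ and $\varphi:V_\kappa\to V_\kappa$ in
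$K$. Let $Z'$ be the union, and put
\[
\mathcal H=\{j_1(\varphi)(a):\varphi\in K,\ \dom(\varphi)=V_\kappa,\ a\in Z'\}.
\]
Then $j_1[K]\subseteq\mathcal H\prec j_1(K)$ and $\mathcal H\cap j_1(V_\kappa)=Z'$. Let $P$
be the transitive collapse of $\mathcal H$ and let $i$ be the induced embedding. Items
(2)--(4) are immediate.

For (1), let $\langle j_1(\varphi_\gamma)(a_\gamma):\gamma<\kappa\rangle\in V_1$. By the
chain condition there is $\langle\psi_\delta:\delta<\kappa\rangle\in K$ with
$\varphi_\gamma=\psi_{\delta(\gamma)}$ for all $\gamma$. Let $\varphi$ send a sequence
$\langle(\delta_\gamma,b_\gamma)\rangle_\gamma\in V_\kappa$ to
$\langle\psi_{\delta_\gamma}(b_\gamma)\rangle_\gamma$. The given sequence is the value of
$j_1(\varphi)$ at $\langle(\delta(\gamma),a_\gamma):\gamma<\kappa\rangle$, which is in $Z'$.
\end{proof}

The next proof adapts Woodin's method of altering a Cohen generic so that its columns
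represent prescribed objects (see \cite{Cummings}).

\begin{lemma}\label{onemeasure}
Let $K$, $x$ and $i$ be as in Lemma \ref{thin}. There are a transitive model $R\in K$ of ZFC
and a normal measure $W\in V_1$ on $\kappa$ such that:
\begin{enumerate}
\item In $K$, $R$ contains $\lambda$, is closed under sequences of length less than
$\lambda$, and computes $2^\gamma$ correctly for $\gamma<\lambda$.
\item In $V_1$, the transitive collapse of $V_\kappa^{\,\kappa}/W$ is $i(R)$, and
$[\mathbf c_0]_W=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reindex so that $V_1$ is a $\mathbb C$-generic extension of $K$, keeping the column
$\mathbf c_0$. Work in $K$. Let $j_0$ witness that $\kappa$ is $\lambda$-supercompact, so
that $j_0(\mathbb C)$ is $\lambda^+$-closed. Fix $\lambda$ many names for functions from
$\kappa$ to $V_\kappa$, each using only $\kappa$ columns, which name all such functions in
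$V_1$.

A \emph{patch over $X$} is a partial function from $j_0[\lambda]\times\kappa$ to $X$ of size
less than $\kappa$. We write $q^r$ for the result of overwriting a condition
$q\in j_0(\mathbb C)$ by a patch $r$.

\begin{claim}\label{patch}
There are $q\in j_0(\mathbb C)$ and $X\prec j_0(V_\kappa)$ of size $\lambda$, closed under
sequences of length less than $\lambda$ and with $\lambda+1\subseteq X$, with the following
property. For each of our names $\dot f$, each $\alpha<\kappa$ and each patch $r$ over $X$,
the condition $q^r$ decides $j_0(\dot f)(\alpha)$, and the value lies in $X$.
\end{claim}

\begin{proof}
Build an increasing chain of models $X_\xi$ of size $\lambda$ and a decreasing sequence of
conditions, for $\xi<\lambda$. At stage $\xi$ there are $\lambda$ triples
$(\dot f,\alpha,r)$ with $r$ a patch over $X_\xi$. For each in turn, extend the current
condition outside $\dom(r)$ so that its patched version decides $j_0(\dot f)(\alpha)$. Put
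the values into $X_{\xi+1}$, together with all sequences from $X_\xi$ of length less than
$\lambda$. Take $X$ and $q$ to be the unions.
\end{proof}

Let $R$ be the transitive collapse of $X$. Then (1) holds.

Now work in $V_1$, and put $j=i\circ j_0$. By Lemma \ref{thin}, $i(X)$ has size $\lambda$,
and it includes the transitive set $i(V_\kappa)$. Enumerate it as
$\langle v_\gamma:\gamma<\lambda\rangle$ with $v_0=x$. For $y\in([\lambda]^\kappa)^K$ define
$u_y$ on $j[y]\times(\kappa+1)$ by
\[
u_y(j(\gamma),\alpha)=\mathbf c_\gamma(\alpha)\quad(\alpha<\kappa),\qquad
u_y(j(\gamma),\kappa)=v_\gamma .
\]
By closure $u_y\in P$, and in $P$ it is a patch over $i(X)$. Put $Q_y=i(q)^{u_y}$. Applying
$i$ to Claim \ref{patch}, $Q_y$ decides each $j(\dot f)(\kappa)$ to be an element of $i(X)$.

Since $j[\lambda]\cap j(y)=j[y]$, the conditions $Q_y$ and $Q_{y'}$ agree on the columns in
$j(y)$ whenever $y\subseteq y'$. So the value is the same for all $y$ which include the
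columns used by $\dot f$. Call it $\Phi(\dot f)$.

If $p\subseteq\mathbf c$ is a condition, then $Q_y\le j(p)$ for all sufficiently large $y$.
Hence, if $V_\kappa\models\psi(f_1(\alpha),\dots,f_n(\alpha))$ for all $\alpha<\kappa$, then
\[
j(V_\kappa)\models\psi(\Phi(\dot f_1),\dots,\Phi(\dot f_n)).
\]
It follows that $\Phi$ depends only on the function named, and that
$W=\{A:\Phi(1_A)=1\}$ is an ultrafilter, where $1_A$ is the characteristic function. It also
follows that $[f]_W\mapsto\Phi(f)$ embeds $V_\kappa^{\,\kappa}/W$ in $(i(X),\in)$. This
embedding is onto because $\Phi(\mathbf c_\gamma)=v_\gamma$.

Finally $\Phi(\id)=\kappa$, and $\Phi$ sends each constant function to its value. So $W$
contains the tails of $\kappa$, and every regressive function is constant on a set in $W$.
Thus $W$ is a normal measure. The transitive collapse of $i(X)$ is $i(R)$, and the collapse
fixes $x$. This concludes the proof of Lemma \ref{onemeasure}.
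\end{proof}

\subsection{The model}
Fix an ordinal $\ell_0$ with $1\le\ell_0\le\lambda$, put $\ell=\ell_0\cdot\rho$, and fix
grounds $K_\iota$ for $\iota<\ell$. Choose distinct sets $s_\iota\subseteq\kappa$, and define
$m_\iota<\rho$ by $\ell_0\cdot m_\iota\le\iota<\ell_0\cdot(m_\iota+1)$. Apply Lemmas
\ref{thin} and \ref{onemeasure} recursively to $K_\iota$, obtaining $i_\iota$, $Z_{\iota,t}$,
$R_\iota$ and $W_\iota$ with
\[
[\mathbf c_0]_{W_\iota}=(\vec W\restriction\iota,\ s_\iota,\ m_\iota).
\]
Put $N_\iota=i_\iota(R_\iota)$. It is closed under $\kappa$-sequences in $V_1$.

The first entry gives a coherent sequence. For $\alpha<\kappa$ let $\mathcal U(\alpha)$ be
the first entry of $\mathbf c_0(\alpha)$ if this is a sequence of normal measures on $\alpha$
that coheres with $\mathcal U\restriction\alpha$, and let it be empty otherwise. The test for
coherence at $\kappa$ is absolute to each ultrapower. So by induction
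$[\mathcal U\restriction\kappa]_{W_\iota}=\vec W\restriction\iota$, and we may set
$\mathcal U(\kappa)=\vec W$.

The second entry separates the measures. The set $Y_\iota$ of $\alpha$ at which this entry is
$s_\iota\cap\alpha$ belongs to $W_\iota$ and to no other $W_{\iota'}$.

The third entry fixes the cofinality. Let $T_m$ be the set of $\alpha$ at which it is $m$.
Let $A$ be the set of inaccessible $\alpha>\rho$ which lie in some $T_m$, such that
$T_{m'}\cap\alpha$ is in some measure of $\mathcal U(\alpha)$ for every $m'<m$ and for no
$m'>m$. Then $A$ is in every $W_\iota$. Let $G$ be $\mathbb R$-generic over $V_1$ with
$\langle(\kappa,A)\rangle\in G$, and put $V^*=V_1[G]$.

The points $\min(C\cap T_m)$ increase with $m$. They are also unbounded in $\kappa$. Indeed,
given a condition, take $m$ above the indices of its finitely many points, remove $T_m$ from
its lower measure one sets, and remove an initial segment from the top one.

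So $V^*$ has the same cardinals as $V$, and in $V^*$ the cardinal $\kappa$ is a strong limit
of cofinality $\rho$ with $2^\kappa=\lambda$. Moreover $V^*$ is a $\kappa^+$-cc extension of
$V_1$ and of every ground.

\section{Covering and splitting}\label{cover}

Fix a non-empty $J\subseteq\ell$ in $V_1$ with $|J|<\kappa$. In this section $\iota$ ranges
over $J$ and $\alpha$ over $C_J=C\cap\bigcup_{\iota\in J}Y_\iota$.

Given $\vec a\in V_1$ with $a_\iota\in N_\iota$, choose a single function $f\in V_1$ with
$[f]_{W_\iota}=a_\iota$ for all $\iota\in J$, and write $\vec a(\alpha)$ for $f(\alpha)$. By
\L o\'s's theorem and Fact \ref{radinfacts}(5), a first-order property of such sequences that
holds in every $N_\iota$ holds in $(V_\kappa)^{V_1}$ at all large $\alpha$. We call this
\emph{transfer}.

For $\kappa\le\gamma\le\lambda$ let $\gamma_\alpha$ be the value at $\alpha$ of the constant
sequence $\gamma$. Let $\hat\gamma_\alpha$ be the value of
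$\langle i_\iota(\gamma):\iota\in J\rangle$. For large $\alpha$,
\[
\alpha\le\gamma_\alpha\le\lambda_\alpha=2^\alpha<\hat\kappa_\alpha\le\hat\gamma_\alpha<\alpha^*.
\]
Since $|\mathbb R_\alpha|\le\lambda_\alpha$, the cardinal $\hat\kappa_\alpha$ remains
inaccessible in $V^*$, and the continuum function on $[\lambda_\alpha,\alpha^*)$ is as in
$V_1$. For each cardinal $\chi\in[\kappa,\lambda)$ and large $\alpha$, in $V^*$ we have
$2^{\chi_\alpha}=\lambda_\alpha$ and $2^{\hat\chi_\alpha}\le\hat\lambda_\alpha$.

A \emph{selection} is a function $z\in V^*$ on $C_J$ with
$z(\alpha)\subseteq(V_{\alpha^*})^{V_1}$ and $|z(\alpha)|\le\alpha$. A function $f$
\emph{covers} $z$ if $z(\alpha)\subseteq f(\alpha)$ for large $\alpha$. By Lemma
\ref{support} every selection has a \emph{support}, that is, a sequence $\vec a\in V_1$ with
$a_\iota\in N_\iota$ and $|a_\iota|\le\kappa$ such that $\alpha\mapsto\vec a(\alpha)$ covers
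it.

\begin{lemma}\label{covering}
Let $\chi$ and $\theta$ be cardinals in $[\kappa,\lambda)$, and let
$\langle z_\xi:\xi<\chi\rangle\in V^*$ be a sequence of selections. In (3) and (4) assume
that $\theta\ge\theta_0$ and that $\theta^\kappa=\theta$ in $V_0$.
\begin{enumerate}
\item One function $f$ with $|f(\alpha)|\le\hat\chi_\alpha$ covers every $z_\xi$.
\item If $\mu\in(\kappa,\lambda)$ is regular and $z$ is a selection with
$z(\alpha)\subseteq\hat\mu_\alpha$, then there is $\gamma<\mu$ such that
$z(\alpha)\subseteq\hat\gamma_\alpha$ for large $\alpha$.
\item There are $\theta$ functions $f\in V_1$ with $|f(\alpha)|\le\lambda_\alpha$ such that
every selection $z$ with $z(\alpha)\subseteq\hat\theta_\alpha$ is covered by one of them.
\item If $z_\xi(\alpha)\subseteq\hat\theta_\alpha$ for all $\xi$ and $\alpha$, then there is
a colouring $k:\chi\to\theta$ in $V_0$ such that the $z_\xi$ of any one colour are covered by
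one function $f$ with $|f(\alpha)|\le\chi_\alpha$.
\item If $\chi<\theta_0$ and $z_\xi(\alpha)\subseteq\hat\kappa_\alpha$ for all $\xi$ and
$\alpha$, then one function $f$ with $|f(\alpha)|\le\chi_\alpha$ covers every $z_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose supports $\vec a^{\,\xi}$ for the $z_\xi$. By the chain condition there is
$\langle A_\iota:\iota\in J\rangle\in V_1$ with $A_\iota\subseteq N_\iota$,
$|A_\iota|\le\chi$, and $a^\xi_\iota\subseteq A_\iota$ for all $\xi$.

(1) By Lemma \ref{thin}(2) and the chain condition, $A_\iota\subseteq i_\iota(y_\iota)$ for
some $y_\iota\in K_\iota$ which is a subset of $R_\iota$ of size at most $\chi$. Then
$y_\iota\in R_\iota$, and it has size at most $\chi$ there. Transfer the sequence
$\langle i_\iota(y_\iota)\rangle$.

(2) The part of a support below $i_\iota(\mu)$ lies in $i_\iota(y)$ for some $y\subseteq\mu$
of size at most $\kappa$, and $y$ is bounded in $\mu$.

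(3) For $y\in([\theta]^\kappa)^{V_0}$ fix a surjection $e_y:V_\kappa\to y$ in $V_0$. The sets
$i_\iota(e_y)[Z_{\iota,t}]$ for $t<\theta_0$ belong to $N_\iota$, have size at most $\lambda$
there, and have union $i_\iota(y)$. By the chain condition the sets $i_\iota(y)$ cover
$i_\iota(\theta)$.

In $V_0$ there are $\theta$ sets $w$ which consist of at most $\kappa$ pairs $(y,t)$. Put
\[
Q^w_\iota=\bigcup_{(y,t)\in w}i_\iota(e_y)[Z_{\iota,t}].
\]
By closure $Q^w_\iota$ is in $N_\iota$ and has size at most $\lambda$ there. By the chain
condition, each support $\vec a$ has some $w$ with
$a_\iota\cap i_\iota(\theta)\subseteq Q^w_\iota$ for all $\iota$. Transfer the sequences
$\vec Q^w$.

(4) Since $V^*$ is a $\kappa^+$-cc extension of $V_0$, there is a map $\xi\mapsto w_\xi$ in
$V_0$ such that $w_\xi$ works for $\vec a^{\,\xi}$ as in (3). Colour $\xi$ by $w_\xi$. As
$H(\lambda)^{V_1}\subseteq N_\iota$, the set $A_\iota\cap Q^w_\iota$ belongs to $N_\iota$ and
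has size at most $\chi$ there. Transfer these sets to cover the selections of colour $w$.

(5) Since $\theta_0$ is regular, $A_\iota\cap i_\iota(\kappa)$ is contained in some
$Z_{\iota,t}$. Finish as in (4).
\end{proof}

Call $b\subseteq\lambda_\alpha$ \emph{large at $\alpha$} if $|b|>\alpha$, or if $\alpha$ is a
successor point of $C$ and $|b|=\alpha$.

\begin{lemma}\label{splitting}
Let $\kappa\le\chi<\lambda$. In $V^*$, for $\xi<\chi$ and $\alpha\in C_J$ let
$\mathcal B_\xi(\alpha)$ be a family of at most $\alpha$ sets.
\begin{enumerate}
\item Let $\langle\nu_\iota\rangle\in V_1$, where $\nu_\iota<\lambda$ has cofinality at least
$\kappa$, is regular or a strong limit in $K_\iota$, and satisfies
$\chi<(2^{\nu_\iota})^{K_\iota}$. Let $\hat\nu_\alpha$ be the value at $\alpha$ of
$\langle i_\iota(\nu_\iota)\rangle$. Suppose each $b\in\mathcal B_\xi(\alpha)$ is a subset of
$\hat\lambda_\alpha$ of size at least $\hat\nu_\alpha$. Then there are sets $X_\alpha$ such
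that for each $\xi$, for large $\alpha$, every $b\in\mathcal B_\xi(\alpha)$ has
$|b\cap X_\alpha|\ge\alpha$ and $|b\setminus X_\alpha|\ge\alpha$.
\item Suppose each $b\in\mathcal B_\xi(\alpha)$ is large at $\alpha$. Then there are
$h_\alpha:\lambda_\alpha\to\alpha$ such that for each $\xi$, for large $\alpha$, $h_\alpha$
takes every value at least $\alpha$ times on every $b\in\mathcal B_\xi(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $b$ lies in $V_1[G_\alpha]$, and $|\mathbb R_\alpha|<\cf(\hat\nu_\alpha)$. So $b$
has a subset in $V_1$ of size $\hat\nu_\alpha$. For each $\xi$ these subsets form a
selection. As in Lemma \ref{covering}(1), we may take all the supports inside
$i_\iota(y_\iota)$, where $y_\iota\in K_\iota$ is a family of at most $\chi$ subsets of
$\lambda$ of size $\nu_\iota$. By Lemma \ref{cohen}(1), some bounded $X_\iota\subseteq\lambda$
in $K_\iota$ splits every member of $y_\iota$. It belongs to $R_\iota$, and we transfer
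$\langle i_\iota(X_\iota)\rangle$.

(2) It suffices to map each $b$ onto $\alpha$, because we can then compose with an
$\alpha$-to-one surjection of $\alpha$ onto itself. We attach to $b$ at most $\alpha$ many
subsets of $\lambda_\alpha$ of size $\alpha$, each in $V_1$, such that any
$h:\lambda_\alpha\to\alpha$ in $V_1$ which maps each of them onto $\alpha$ also maps $b$ onto
$\alpha$.

If $\alpha$ is a successor point, then $b$ has a subset in $V_1$ of size $\alpha$, and we use
that. Otherwise let $\dot b$ be an $\mathbb R_\alpha$-name for $b$, and write
$\mathbb R_\alpha$ as a union of linked sets $L_s$ for $s<\alpha$. Let $b_s$ be the set of
ordinals forced into $\dot b$ by some member of $L_s$. Attach to $b$ a subset of size
$\alpha$ of each $b_s$ with $|b_s|>\alpha$.

Let $h\in V_1$ map each attached set onto $\alpha$, and suppose that $p$ forces
$|\dot b|>\alpha$ and $\eta\notin h[\dot b]$ for some $\eta<\alpha$. Now $p$ forces $\dot b$
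to be contained in the union of those $b_s$ for which $L_s$ contains an extension of $p$. So
one such $b_s$ has size greater than $\alpha$, and contains a point $y$ with $h(y)=\eta$. A
member of $L_s$ forcing $y\in\dot b$ is compatible with $p$, a contradiction.

For each $\xi$ the attached sets form a selection. The supports involve at most $\chi$ subsets
of $\lambda$ of size $\kappa$, and these are covered by a family of size $\chi$ in $V_1$. The
function given for this family by Lemma \ref{cohen}(2) lies in every $N_\iota$, and we
transfer it.
\end{proof}

\section{Character analysis}\label{analysis}

We work in $V^*$. We begin by producing characters, using sums as in \cite{GS}.

\begin{lemma}\label{include}
Let $\iota<\ell$, and let $\nu\in[\kappa,\lambda)$ be regular or a singular strong limit in
$K_\iota$. If $\theta=(2^\nu)^{K_\iota}<\lambda$, then $\theta\in\Spch(\kappa)$.
\end{lemma}

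\begin{proof}
Take $J=\{\iota\}$, and note that $\theta\ge\theta_0$ and $\theta^\kappa=\theta$ in $V_0$.
Work first in $K_\iota$. If $\cf(\nu)\ge\kappa$, put $\tau=1$ and $\nu_0=\nu$. Otherwise put
$\tau=\cf(\nu)$, and choose regular $\nu_\xi\ge\kappa$ for $\xi<\tau$, increasing to $\nu$.
By strong compactness there is a $\kappa$-complete uniform ultrafilter $D_\xi$ on $\nu_\xi$.
The sequence $\vec D$ is in $R_\iota$, and its union has size at most $\theta$ there.

Transfer $i_\iota(\vec D)$. For large $\alpha$ we get $\hat\kappa_\alpha$-complete uniform
ultrafilters $D_{\xi,\alpha}\in V_1$ on cardinals $\hat\nu_{\xi,\alpha}$, and an enumeration
of $\bigcup_\xi D_{\xi,\alpha}$ in $V_1$ of length $\hat\theta_\alpha$. Since
$|\mathbb R_\alpha|<\hat\kappa_\alpha$, each $D_{\xi,\alpha}$ generates an ultrafilter in
$V^*$.

Fix a cofinal set $I$ of such $\alpha>\tau$ with order type $\rho$, and a uniform ultrafilter
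on $I$. Let $U_\xi$ be the sum of the $D_{\xi,\alpha}$ along it. This is a uniform
ultrafilter on a set of size $\kappa$. Let $U=U_0$ if $\tau=1$, and otherwise let $U$ be the
sum of the $U_\xi$ along a uniform ultrafilter on $\tau$.

Each $X\in U$ contains a set
$\bigcup_{(\xi,\alpha)\in Z}\{(\xi,\alpha)\}\times A_{\xi,\alpha}$, where $Z$ is in the
product ultrafilter on $\tau\times I$ and $A_{\xi,\alpha}\in D_{\xi,\alpha}$. The indices of
the $A_{\xi,\alpha}$ form a selection, which is covered by one of the $\theta$ functions $f$
from Lemma \ref{covering}(3). The intersection of the members of $D_{\xi,\alpha}$ with index
in $f(\alpha)$ is in $D_{\xi,\alpha}$, because $\lambda_\alpha<\hat\kappa_\alpha$. For large
$\alpha$ it is contained in $A_{\xi,\alpha}$. So $\Ch(U)\le\theta\cdot2^{\tau+\rho}=\theta$.

Given fewer than $(2^{\nu_\xi})^{K_\iota}$ members of $U_\xi$, apply Lemma
\ref{splitting}(1) to their sections of size $\hat\nu_{\xi,\alpha}$. The set
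$\bigcup_\alpha\{\alpha\}\times X_\alpha$ splits them all. So
$\Ch(U_\xi)\ge(2^{\nu_\xi})^{K_\iota}$, which finishes the case $\tau=1$. In the other case
$\theta=\nu^+$, and $\Ch(U)>\nu$ by Lemma \ref{sumlemma}.
\end{proof}

The next proof ends by colouring each point with the last index at which it agrees with a
dominating function. Wu \cite{Wu} uses the same device for regular ultrafilters on
$\aleph_\omega$.

\begin{lemma}\label{finest}
Let $U$ be a uniform ultrafilter on $\kappa$ with $\Ch(U)<\lambda$. Then $U$ has a finest
partition below $\beta$ for unboundedly many $\beta<\kappa$. Consequently
$\cf(\Ch(U))>\kappa$.
\end{lemma}

\begin{proof}
Take $J=\{0\}$, so that $C_J$ contains all large successor points of $C$. Fix a base
$\mathcal B$ of size $\chi<\lambda$. Choose successor points $\alpha_\zeta$ for $\zeta<\rho$,
cofinal in $\kappa$, such that the points $\beta_\zeta=\alpha_\zeta^*$ satisfy
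$\sup_{\zeta'<\zeta}\beta_{\zeta'}<\alpha_\zeta$.

Suppose the first assertion fails. By Lemma \ref{silver}, after discarding an initial segment
there are $g_\zeta:\kappa\to\lambda_{\beta_\zeta}$ with $|g_\zeta[B]|\ge\beta_\zeta$ for all
$B\in U$. Apply Lemma \ref{splitting}(2) to the sets $g_\zeta[B]$ for $B\in\mathcal B$, and
put $g'_\zeta=h_{\beta_\zeta}\circ g_\zeta$. For $B\in\mathcal B$ and large $\zeta$, choose
$B_\zeta\subseteq B$ of size $\beta_\zeta$ on which $g'_\zeta$ takes every value
$\beta_\zeta$ times. Put
\[
t_B(\zeta)=\sup g'_\zeta\Bigl[\bigcup_{\zeta'<\zeta}B_{\zeta'}\Bigr]<\beta_\zeta .
\]
Apply Lemma \ref{covering}(1) to the selections $\alpha_\zeta\mapsto\{t_B(\zeta)\}$. Since
$\hat\chi_{\alpha_\zeta}<\beta_\zeta$ and $\beta_\zeta$ is regular, some
$t\in\prod_\zeta\beta_\zeta$ eventually dominates every $t_B$.

Let $n(x)$ be the largest $\zeta$ with $g'_\zeta(x)=t(\zeta)$, if there is one. Fix
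$B\in\mathcal B$ and let $\zeta$ be large. There are $\beta_\zeta$ points $x\in B_\zeta$ with
$g'_\zeta(x)=t(\zeta)$. For each of them and each $\zeta'>\zeta$ we have
$g'_{\zeta'}(x)\le t_B(\zeta')<t(\zeta')$, so $n(x)=\zeta$. Therefore
$\{x:n(x)\text{ is even}\}$ splits every member of $\mathcal B$, a contradiction.

The second assertion follows from Lemma \ref{coflemma}, because $\kappa$ is singular.
\end{proof}

The following lemma is the heart of the paper.

\begin{lemma}\label{omit}
Suppose $\ell<\kappa$. Let $\kappa<\chi<\lambda$, and let $\mu\le\chi$ be regular in $V_0$.
Assume that:
\begin{enumerate}
\item Either $\mu=\kappa$ and $\chi<\theta_0$, or else $\mu>\theta_0$ and
$\theta^\kappa<\mu$ in $V_0$ for all $\theta<\mu$.
\item For each $\iota<\ell$ there is $\nu_\iota\in[\kappa,\lambda)$ such that, in $K_\iota$,
$\nu_\iota$ is regular, $\chi<2^{\nu_\iota}$, and $2^\gamma<\mu$ for all $\gamma<\nu_\iota$.
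\end{enumerate}
Then $\chi\notin\Spch(\kappa)$.
\end{lemma}

\begin{proof}
Take $J=\ell$, so that $C_J$ contains a tail of $C$. Choose the $\nu_\iota$ in $V_1$, and
define $\hat\nu_\alpha$ as in Lemma \ref{splitting}. Suppose that $U$ has character $\chi$,
with base $\{B_\xi:\xi<\chi\}$. Call $A\subseteq\chi$ \emph{small} if there is a family of at
most $\kappa$ members of $U$ such that each $B_\xi$ with $\xi\in A$ contains one of them. We
will partition $\chi$ into small sets, using fewer than $\mu$ pieces. This produces a base of
size at most $\kappa$ or less than $\mu$, which is impossible.

By Lemma \ref{finest} fix a finest partition $\pi:\kappa\to\tau$ below some $\beta>|C|$. We
may assume that $\tau$ is a cardinal with $|C|\le\tau<\beta$. Put $E=\pi_*U$ and
$\sigma=(2^\tau)^+$. For $B\subseteq\kappa$ and $e<\tau$ write $B^e=B\cap\pi^{-1}\{e\}$.

A \emph{chart} is a triple $(B,\varphi,r)$, where $B\in U$, $\varphi$ is a function on $B$,
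$r:\tau\to C$, and $|\varphi[B^e]|<r(e)^*$ for all $e$. Its \emph{rank} is the class of $r$
in the linear order $C^\tau/E$, which has size at most $2^\tau$. The chart \emph{captures}
$A\subseteq\chi$ if for each $\xi\in A$, for $E$-most $e$, the set $B_\xi\cap B^e$ is a union
of fibres of $\varphi\restriction B^e$. This is preserved when $B$ is shrunk within $U$.

Let $\mathcal R(A)$ be the set of ranks of charts which capture $A$. It can only grow when $A$
shrinks. It is non-empty: the map $x\mapsto\min(C\setminus(x+1))$ equals some $r\circ\pi$ on
some $B\in U$, and $(B,\id,r)$ captures $\chi$.

If $\mu>\kappa$, a \emph{ground partition} is a partition of $\chi$ which lies in $V_0$ and
has fewer than $\mu$ pieces. If $\mu=\kappa$, the only ground partition is $\{\chi\}$. A
partition of $\chi$ is \emph{tame} if it is the common refinement of a ground partition and a
partition with at most $2^\sigma$ pieces. Since $2^\sigma<\kappa$, a tame partition has fewer
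than $\mu$ pieces.

\begin{claim}\label{tame}
Any $\sigma$ tame partitions have a common tame refinement. If $\mathcal P$ is tame and
$\mathcal P_A$ is tame for each $A\in\mathcal P$, then some tame partition refines
$\{A\cap A':A\in\mathcal P,\ A'\in\mathcal P_A\}$.
\end{claim}

\begin{proof}
The components with at most $2^\sigma$ pieces can be combined, because
$(2^\sigma)^\sigma=2^\sigma$. It remains to combine the ground components when $\mu>\kappa$.
By the chain condition, any $\kappa$ ground partitions belong to a family in $V_0$ of
$\kappa$ ground partitions. By (1), the common refinement of that family is a ground
partition. This proves the first assertion.

For the second, each piece $D$ of the ground component of $\mathcal P$ includes at most
$2^\sigma$ pieces $A$ of $\mathcal P$. By the chain condition there is a function in $V_0$
which assigns to $D$ a ground partition refining the ground components of all these
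$\mathcal P_A$. Subdivide each $D$ accordingly. The result has fewer than $\mu$ pieces since
$\mu$ is regular.
\end{proof}

\begin{claim}\label{step}
If $(B,\varphi,r)$ captures $A$ and $A$ is not small, then there is a ground partition whose
pieces meet $A$ in sets captured by charts of smaller rank.
\end{claim}

\begin{proof}
Suppose first that $r$ is bounded in $\kappa$ on a set in $E$. Then $(\pi,\varphi)$ takes
fewer than $\kappa$ values on some $B'\in U$. Fewer than $\kappa$ subsets of $B'$ are unions
of fibres of $(\pi,\varphi)$, and each $B_\xi$ with $\xi\in A$ contains one of them which is
in $U$. This makes $A$ small. So $r$ is unbounded modulo $E$, and whatever holds for large
$\alpha$ holds at $\alpha=r(e)$ for $E$-most $e$. We discard the other fibres without further
comment.

We use two operations on charts, neither of which changes $r$.

\emph{Compression.} For each $e$, list the subsets of $\varphi[B^e]$ using ordinals below
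$r(e)^*$. For $\xi\in A$ let $z_\xi(\alpha)$ be the set of indices of the sets
$\varphi[B_\xi\cap B^e]$ with $r(e)=\alpha$. This is a selection. Suppose that $f$ covers
$z_\xi$ for all $\xi$ in some $A'\subseteq A$. For $x\in B^e$, let $\varphi'(x)$ be the set
of those indices in $f(r(e))$ whose set contains $\varphi(x)$. Then $\varphi'$ takes at most
$2^{|f(r(e))|}$ values on $B^e$, and $(B,\varphi',r)$ captures $A'$.

\emph{Shrinking.} Suppose that $\varphi[B^e]\subseteq\hat\lambda_{r(e)}$ for all $e$. Apply
Lemma \ref{splitting}(1) to those sets $\varphi[B_\xi\cap B^e]$, for all $\xi<\chi$, which
have size at least $\hat\nu_{r(e)}$. Put
\[
X=\{x\in B:\varphi(x)\in X_{r(\pi(x))}\}.
\]
Some $B_\xi$ is almost contained in $X$ or in $B\setminus X$. If
$|\varphi[B_\xi\cap B^e]|\ge\hat\nu_{r(e)}$ for arbitrarily large values of $r(e)$, then
$B_\xi$ would meet both sets in $\kappa$ points. So by shrinking $B$ inside $B_\xi$ we get
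$|\varphi[B^e]|<\hat\nu_{r(e)}$ for all $e$. If instead $\varphi[B^e]\subseteq\lambda_{r(e)}$,
the same argument with Lemma \ref{splitting}(2) and $X_\alpha=h_\alpha^{-1}\{0\}$ shrinks $B$
so that no $\varphi[B^e]$ is large at $r(e)$.

Now compress, using Lemma \ref{covering}(1). This leaves at most $\hat\lambda_{r(e)}$ values
on $B^e$. Rename them as ordinals and shrink, leaving fewer than $\hat\nu_{r(e)}$ values. By
hypothesis (2) and transfer, $\varphi[B^e]$ now has fewer than $\hat\mu_{r(e)}$ subsets.

We compress again. If $\mu=\kappa$, list these subsets below $\hat\kappa_{r(e)}$ and use
Lemma \ref{covering}(5). If $\mu>\kappa$, then Lemma \ref{covering}(2) and hypothesis (1)
give $\theta\in[\theta_0,\mu)$, with $\theta^\kappa=\theta$ in $V_0$, such that there are at
most $\hat\theta_{r(e)}$ subsets. List them below $\hat\theta_{r(e)}$ and use Lemma
\ref{covering}(4). In both cases we get a ground partition, and for each of its pieces a
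chart which captures the part of $A$ in that piece and takes at most
$2^{\chi_{r(e)}}=\lambda_{r(e)}$ values on $B^e$.

Fix one such chart, and shrink it so that no $\varphi[B^e]$ is large at $r(e)$. If for
$E$-most $e$ the point $r(e)$ is a successor point, then $|\varphi[B^e]|<r(e)$, and we may
replace $r(e)$ by its predecessor in $C$. Otherwise $r(e)$ is a limit point for $E$-most $e$,
and we may assume that $\varphi[B^e]\subseteq r(e)$. The map
$x\mapsto\min(C\setminus(\varphi(x)+1))$ equals some $r'\circ\pi$ on a set in $U$. After
shrinking $B$ to this set we have $\varphi[B^e]\subseteq r'(e)<r(e)$. In both cases the rank
has decreased.
\end{proof}

The order $C^\tau/E$ need not be well-founded, so we also have to pass below descending
sequences of ranks.

\begin{claim}\label{limit}
For each $A\subseteq\chi$ there is a partition of $A$ into at most $2^\sigma$ pieces, each
captured by a chart whose rank is at most every member of $\mathcal R(A)$.
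\end{claim}

\begin{proof}
For $d\in\mathcal R(A)$ choose a chart $(B_{(d)},\varphi_d,r_d)$ of rank $d$ which captures
$A$. There are at most $2^\tau<\beta$ of these. By $(*)$ there is $B\in U$ such that, for
each $d$, $B^e\subseteq B_{(d)}$ for $E$-most $e$.

For $\xi\in A$, let $Z_{\xi,d}\in E$ be the set of $e$ such that $B^e\subseteq B_{(d)}$ and
$B_\xi\cap B^e$ is a union of fibres of $\varphi_d\restriction B^e$. Partition $A$ according
to the sequence $\langle Z_{\xi,d}:d\in\mathcal R(A)\rangle$. There are at most
$2^{2^\tau}\le2^\sigma$ pieces.

Consider the piece with sequence $\langle Z_d\rangle$. For $e\in\bigcup_dZ_d$, choose $d$
with $e\in Z_d$ so that $r_d(e)$ is as small as possible, and let $r(e)=r_d(e)$ and
$\varphi\restriction B^e=\varphi_d\restriction B^e$. On the other fibres let $\varphi$ be
constant and let $r(e)=\min(C)$. Then $(B,\varphi,r)$ captures the piece, and $r\le r_d$ on
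$Z_d$ for every $d$.
\end{proof}

It follows that for each $A$ which is not small there is a tame partition whose pieces $A'$
all satisfy $\mathcal R(A\cap A')\supsetneq\mathcal R(A)$. If $\mathcal R(A)$ has a least
element use Claim \ref{step}, and otherwise use Claim \ref{limit}.

By Claim \ref{tame} we can therefore build successively finer tame partitions
$\mathcal P_\eta$ for $\eta\le\sigma$, such that
$\mathcal R(A')\supsetneq\mathcal R(A)$ whenever $A\in\mathcal P_\eta$ is not small and
$A'\in\mathcal P_{\eta+1}$ is a subset of $A$. Suppose a piece of $\mathcal P_\sigma$ were not
small. Then none of the pieces containing it is small, and they give a strictly increasing
$\sigma$-sequence of subsets of $C^\tau/E$. This is impossible, as $|C^\tau/E|<\sigma$. So
all pieces of $\mathcal P_\sigma$ are small, which concludes the proof of Lemma \ref{omit}.
\end{proof}

\section{The main theorems}\label{main}

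In the following theorems $\kappa$ is indestructibly supercompact, GCH holds at and above
$\kappa$, and $\rho<\kappa$ is an infinite regular cardinal.

\begin{theorem}\label{thm1}
Let $S$ be admissible, with $\lambda=\max(S)$. Suppose that either
\begin{enumerate}
\item[(a)] $|S|<\kappa$, or
\item[(b)] $S$ consists of regular cardinals, and no member of $S\cap\lambda$ is a limit
point of $S$.
\end{enumerate}
Then there is a cardinal-preserving generic extension in which $\kappa$ is a strong limit of
cofinality $\rho$, $2^\kappa=\lambda$, and
\[
S\subseteq\Spch(\kappa)\subseteq
S\cup\{\delta:\delta\text{ is a singular limit point of }S\text{ and }\cf(\delta)>\kappa\}.
\]
In particular $\Spch(\kappa)=S$ if $|S|\le\kappa$.
\end{theorem}

\begin{proof}
In both cases $\lambda=2^\kappa$ will be a character, and by Lemma \ref{finest} no cardinal
of cofinality at most $\kappa$ will be one.

Assume (b). Take $F(\nu)=\min(S\setminus\nu^+)$, $\ell_0=1$, and $K_\iota=V_0$ for all
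$\iota$. In $V_0$ the limit points of $S$ below $\lambda$ are strong limits, and since $S$ is
admissible, $2^\nu=\min(S\setminus\nu^+)$ for all cardinals $\nu\in[\kappa,\lambda)$. For
$\theta\in S\cap\lambda$, the cardinal $\nu=\sup(\{\kappa\}\cup(S\cap\theta))$ is less than
$\theta$ and satisfies $2^\nu=\theta$ in $V_0$. So $\theta$ is a character by Lemma
\ref{include}.

Now let $\chi\in(\kappa,\lambda)\setminus S$, and suppose that $\chi$ is not a singular limit
point of $S$. Put $\nu=\sup(\{\kappa\}\cup(S\cap\chi))$. If $\nu$ were singular we would have
$\nu^+\in S\cap\chi$, so $\nu$ is regular in $V_0$. Also $\chi<2^\nu$ in $V_0$. Apply Lemma
\ref{omit} with $\nu_\iota=\nu$ and the following $\mu$.
\begin{itemize}
\item If $\nu=\kappa$, then $\chi<\theta_0$, and we take $\mu=\kappa$.
\item If $\nu\in S$, then $\nu^\kappa=\nu=2^{<\nu}$ in $V_0$, and we take $\mu=\nu^+$.
\item Otherwise $\nu$ is a limit point of $S$ and is inaccessible in $V_0$, and we take
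$\mu=\nu$.
\end{itemize}
So $\chi$ is not a character.

Assume (a). We may suppose that $S\ne\{\lambda\}$. Take $F(\kappa)=\min(S)$ and
$F(\nu)=\lambda$ for $\nu>\kappa$. Take $\ell_0=|S|$ and $K_\iota=V^{\theta(\iota)}$, where
$\theta(\iota)$ runs through $S\cap\lambda$. Each $\theta(\iota)$ is a character by Lemma
\ref{include} with $\nu=\kappa$.

Let $\chi\in(\kappa,\lambda)\setminus S$ with $\cf(\chi)>\kappa$. If $\chi<\theta_0$, apply
Lemma \ref{omit} with $\mu=\nu_\iota=\kappa$. Otherwise $S\cap\chi$ is bounded in $\chi$, and
by admissibility it has a largest element $\theta$. We have $\theta^\kappa=\theta$ in $V_0$.
Apply Lemma \ref{omit} with $\mu=\theta^+$, taking $\nu_\iota=\kappa$ if
$\theta(\iota)>\chi$ and $\nu_\iota=\kappa^+$ if $\theta(\iota)<\chi$.
\end{proof}

We remove the restriction on limit points in (b) by collapsing, as is done for other purposes
in \cite{GMS} and \cite{CM}.

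\begin{theorem}\label{thm2}
Let $S$ be any admissible set of regular cardinals, and let $A=\{\xi:\kappa^{+\xi}\in S\}$.
There is a generic extension in which $\kappa$ is a strong limit of cofinality $\rho$ and the
regular members of $\Spch(\kappa)$ are exactly the cardinals $\kappa^{+\xi}$ for $\xi\in A$.
\end{theorem}

\begin{proof}
Let $I$ be the set of members of $S$, other than the largest, which are limit points of $S$.
Form $S'$ from $S$ by replacing each member of the form $\theta^{+n}$, where $\theta\in I$
and $n<\omega$, by its successor. Then $S'$ satisfies (b) of Theorem \ref{thm1}. Build $V_0$
and $V^*$ for $S'$ as in that proof.

In $V_0$ each $\theta\in I$ is inaccessible and $2^\theta=\theta^+$. Let $\mathbb Q$ be the
Easton product, computed in $V_0$, of the posets $\Coll(\theta,\theta^+)$ for $\theta\in I$.
Let $H$ be $\mathbb Q$-generic over $V^*$. By Easton's lemma $H$ adds no $\kappa$-sequences to
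$V^*$, and $V^*[H]$ is a $\kappa^+$-cc extension of $V_0[H]$.

For regular $\gamma\ge\kappa$, $\mathbb Q$ is the product of a $\gamma^+$-closed forcing and
a forcing of size at most $\gamma$, or at most $\gamma^+$ if $\gamma\in I$. So only the
cardinals $\theta^+$ for $\theta\in I$ are collapsed, and other regular cardinals above
$\kappa$ stay regular. Moreover:
\begin{itemize}
\item[$(**)$] In $V^*[H]$, every set of ordinals of size at least $\kappa$ is contained in a
set from $V_0$ of the same cardinality.
\end{itemize}
For sets of regular size this follows from the factorisation and the chain condition. A set
of singular size is handled by covering smaller pieces of it, and then covering the family of
covers.

It remains to show that the regular characters in $V^*[H]$ are the cardinals $|\theta|$ for
$\theta\in S'$. An ultrafilter of character $\theta$ in $V^*$ is still an ultrafilter, and by
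$(**)$ its character becomes $|\theta|$.

Conversely, let $\chi\in(\kappa,\max(S'))$ be regular in $V^*[H]$, with
$\chi\notin S'\cup I$. Then $\chi^+$ is not collapsed, so by $(**)$ any $\chi$ elements of
$V^*$ lie in a set from $V^*$ which has size $\chi$ there. Hence Lemmas \ref{covering} and
\ref{splitting} hold for families of size $\chi$ in $V^*[H]$, with the same proofs, except
that the colouring in Lemma \ref{covering}(4) lies in $V_0[H]$. The cardinal $\mu$ chosen for
$\chi$ in the proof of Theorem \ref{thm1} is not the successor of a member of $I$. So it is
regular in $V_0[H]$ and still satisfies hypothesis (1) of Lemma \ref{omit} there. The proofs
of Lemmas \ref{finest} and \ref{omit} now apply in $V^*[H]$, with ground partitions taken
from $V_0[H]$, and show that $\chi$ is not a character.
\end{proof}

\begin{theorem}\label{thm3}
Let $\lambda>\kappa$ be regular. There is a cardinal-preserving generic extension in which
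$\kappa$ is a strong limit of cofinality $\rho$, $2^\kappa=\lambda$, and
\[
\Spch(\kappa)=\{\theta\le\lambda:\theta\text{ is a cardinal and }\cf(\theta)>\kappa\}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm1} we may assume that $\lambda>\kappa^+$. Take $F(\kappa)=\kappa^+$ and
$F(\nu)=\lambda$ for $\nu>\kappa$. Take $\ell_0=\lambda$, and let $K_\iota$ run through the
grounds $V^\theta$ for all cardinals $\theta<\lambda$ with $\cf(\theta)>\kappa$. Each such
$\theta$ is a character by Lemma \ref{include} with $\nu=\kappa$, and so is
$\lambda=2^\kappa$. There are no others, by Lemma \ref{finest}.
\end{proof}

\begin{remark}
Some closure condition on $S$ is needed. Let $\delta$ be a limit point of $\Spch(\kappa)$
with $\cf(\delta)<\cf(\kappa)$. If $\delta^{\cf(\delta)}=\delta^+$, then
$\delta^+\in\Spch(\kappa)$ by Lemma \ref{sumlemma}. We do not know whether the condition can
be dropped at singular limit points of larger cofinality. We also have not determined, in
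case (b) of Theorem \ref{thm1}, which singular limit points of $S$ of cofinality greater than
$\kappa$ are characters.
\end{remark}

\end{document}
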